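# Resampling the Cross-Validation Estimate Without a Central Limit Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-validation estimates the average performance of a training procedure. Confidence intervals for this average are usually justified by asymptotic normality, which is difficult to verify for modern learners and fails in important applications. This paper proposes an interval that needs no distributional approximation. Cross-validation is repeated on subsamples containing a fixed fraction of the data, and the endpoints are two explicit weighted averages of the ordered results. We prove that the interval has at least its nominal asymptotic coverage for any learner and any performance measure, provided that no single observation dominates the resampling distribution and a moment condition holds. Neither requirement can be omitted. The fitted model need not converge, the dimension is unrestricted, and the estimate may have an arbitrarily skewed distribution. For a regular estimate, the 95% interval is asymptotically only 1% longer than the Wald interval with known variance. The proof combines an invariance principle with the needle decomposition of Gaussian measure. We apply the result to treatment rules produced by arbitrary learners and to the high-dimensional lasso.

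## 1. Introduction

A prediction model or a treatment rule is of little use until we know how well it works. When only one dataset is available, the usual assessment is cross-validation, which repeatedly trains on one part of the data and evaluates on the rest. The resulting number would change if the study were repeated, so it should be reported with a confidence interval (CI).

Our starting point is the work of Cai et al. (2023). They take the target of cross-validation to be $Err_m$, the expected performance of a model trained on $m$ observations. They allow general performance measures, such as the benefit of a treatment rule learned from a clinical trial, and give a fast bootstrap for the standard error. Their theory assumes that the fitted parameters are regular root-$n$ estimators. Their simulations suggest that resampling also works for the lasso and for random forests, and they leave the theory for such learners open.

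The available results for $Err_m$ rest mainly on a normal limit. Austern and Zhou (2025) obtain one under first- and second-order stability conditions; Lei (2025) surveys this approach. Weaker conditions suffice for a different, random target, the average performance of the models fitted in the folds (Dudoit and van der Laan, 2005; Bayle et al., 2020; Fava, 2025, 2026). Bates, Hastie and Tibshirani (2024) use nested cross-validation for the performance of the final model.

Normality, however, can fail in simple problems. The stability conditions break down when two lasso fits are compared (Bayle, Janson and Mackey, 2026). Xu, Zheng and Yang (2026) derive non-Gaussian limits for close comparisons in fixed dimension, and construct pointwise valid CIs for the random target. He and Yan (2026) find skewed and bimodal limits for learned treatment rankings, and calibrate a test when the ranking depends on a fixed number of sample moments. These last two papers first identify the limit for a class of learners and then approximate it.

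General resampling theory does not close the gap. The delete-$d$ jackknife histogram is justified by asymptotic linearity (Wu, 1990). Classical subsampling needs a limiting distribution and subsamples of size $o(n)$ (Politis and Romano, 1994). The HulC (Kuchibhotla, Balakrishnan and Wasserman, 2024) avoids estimating a limit, but it needs several disjoint blocks of data and control of the median bias. In cross-validation, $m$ is a substantial fraction of $n$, and the target is a mean that may be far from the median. Moreover, Luo and Barber (2024) show that informative black-box inference on $Err_m$ is impossible at such sample sizes without some assumption.

In summary, we know of no CI for $Err_m$ that is justified when the sampling distribution is unknown and cannot be estimated. This paper provides one (Theorem 1) and shows that it costs almost nothing in length in regular problems (Theorem 2). Its main assumption is of Lindeberg type: deleting one observation should not change the resampling distribution appreciably. For categorical data without rare categories, this holds for every learner. The main new step is an inequality in Gaussian space (Lemma 2) that brackets the expectation of an arbitrary function, at the nominal level, from a single observation. Proofs of the general results are in the Supplementary Material that follows the Discussion.

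## 2. Method

The data $D_n=\{X_1,\ldots,X_n\}$ are independent and identically distributed. A training procedure maps a training set to a fitted object $\widehat\psi(D_{train})$, and $L\{D_{test},\widehat\psi(D_{train})\}$ is its measured performance on a testing set. The sample space, the distribution, the procedure and $L$ may all change with $n$.

Choose a subsample size $N$ with $m<N<n$ and
$$N/n\to\rho\in(0,1).$$
For a dataset of size $N$, define the cross-validation estimate
$$T=\frac1K\sum_{k=1}^K L\{D^k_{test},\widehat\psi(D^k_{train})\},\tag{1}$$
where each split has $m$ training and $N-m$ testing observations. The splits are chosen independently of the data, and the training may be randomized. In the examples we use ordinary $K$-fold cross-validation with $K\ge2$ fixed, so that $m=N(K-1)/K$.

### 2.1. Application 1

In a randomized trial, $X=(Z,G,Y)$ consists of baseline covariates, a treatment indicator and a binary outcome. The indicator $G$ is independent of $Z$, and $\mathrm{pr}(G=1)=\pi\in(0,1)$ is fixed. A learner produces a rule $\psi(Z)\in\{0,1\}$. The gain from following the rule, relative to treating nobody, is estimated by
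$$L(D_{test},\psi)=\frac1{|D_{test}|}\sum_{X_i\in D_{test}}V_i\,\psi(Z_i),\qquad V_i=\frac{Y_i(G_i-\pi)}{\pi(1-\pi)}.\tag{2}$$
Here $E(V\mid Z)$ is the conditional average treatment effect. When this effect is weak, the learned rule may be driven by noise and need not converge.

### 2.2. Application 2

Let $X=(Z,Y)$ with $Z\in\mathbb R^p$, where $p$ may greatly exceed $n$. For a training design $\mathbf Z$ and response vector $\mathbf y$, the lasso estimate is
$$\widehat\beta\in\arg\min_\beta\ \frac1{2m}\|\mathbf y-\mathbf Z\beta\|^2+\lambda\|\beta\|_1.$$
Its performance is measured by the mean of $|Y_i-Z_i^\top\widehat\beta|$ over the testing set.

### 2.3. The Estimand of Cross-validation

Every summand in (1) has the same expectation, and we take this as the target:
$$Err_m=E(T)=E\,L\{\tilde D_{N-m},\widehat\psi(D_m)\},$$
where $\tilde D_{N-m}$ is an independent testing set. When $L$ is an average over testing observations, as in both applications, this is exactly the estimand of Cai et al. (2023). For a ratio-type measure it is the version of their estimand with a testing set of size $N-m$.

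### 2.4. A Toy Example for the Estimand of Cross-validation

Consider Application 1 without covariates. Let $\pi=1/2$, and let the response probabilities be $1/4+\delta/\sqrt n$ under treatment and $1/4$ under control, with $\delta>0$. Then $E(V)=\delta/\sqrt n$ and $\mathrm{var}(V)\to1$. Treatment is recommended if $\sqrt m\,\bar V_{train}>c$. With $\Phi$ the standard normal distribution function and $\kappa=\lim m/n$,
$$\sqrt n\,Err_m\to\delta\pi_c>0,\qquad \pi_c=\Phi(\delta\sqrt\kappa-c).$$
On the other hand, $T=0$ unless some fold recommends treatment, which has probability at most $K\pi_c+o(1)$. For large $c$, therefore, $T$ has a large atom at zero and no normal limit.

Percentile intervals do not solve this problem. Suppose that we recompute $T$ on random subsamples and report the $u$ and $1-u$ quantiles. The result is $\{0\}$ unless a fraction at least $u$ of the values are nonzero. By Markov's inequality, the coverage of $Err_m$ is at most $K\pi_c/u+o(1)$, which is arbitrarily small for large $c$. A generally valid CI for average performance must account for training sets that are unusual but contribute to the average.

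### 2.5. Statistical Inferences on $Err_m$

Let $z=\Phi^{-1}(1-\alpha/2)$ and $a_n=\{N/(n-N)\}^{1/2}$. With $\zeta\sim N(0,1)$, define
$$\Gamma_z(u)=E\,\Phi\{\Phi^{-1}(u)+a_n|\zeta+z|\},\qquad 0\le u\le1.\tag{3}$$
This function is continuous and increasing, with $\Gamma_z(0)=0$, $\Gamma_z(1)=1$ and $\Gamma_z(u)\ge u$. It is a mixture of the distortion functions introduced by Wang (2000) for pricing risks.

> **Algorithm 1. Subsampled Cross-Validation**
>
> 1. For $b=1,\ldots,B$, independently draw $N$ observations from $D_n$ without replacement, in random order, and compute the estimate (1) on them. Call it $T_b^*$.
> 2. Sort the results as $T^*_{(1)}\le\cdots\le T^*_{(B)}$.
> 3. Set $w_b=\Gamma_z\{(B-b+1)/B\}-\Gamma_z\{(B-b)/B\}$.
> 4. Report the interval with endpoints
> $$\widehat\theta_L=\sum_{b=1}^Bw_bT^*_{(B+1-b)},\qquad\widehat\theta_U=\sum_{b=1}^Bw_bT^*_{(b)}.$$

The weights have the following explanation in the Gaussian model of Section S2. Moving the data by a distance $t$ shifts every resampling probability by at most $a_nt$ on the $\Phi^{-1}$ scale. The space of datasets can be cut into line segments, on each of which the estimate remains unbiased. For a fraction at least $1-\alpha$ of the datasets on a segment, the distance to a fresh dataset on that segment is stochastically at most $|\zeta+z|$. Averaging the largest possible shifts over this distance gives (3).

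To state the conditions, let $s_n>0$ be a deterministic scale and put $\tilde T=(T-Err_m)/s_n$. The algorithm does not use $s_n$. Write $\tilde T^*$ for the standardized value on a random subsample $S$.

**C1.** The variables $\tilde T$ are uniformly integrable as $n$ varies.

**C2.** For every bounded Lipschitz function $\varphi$,
$$\max_{1\le i\le n}\big|E\{\varphi(\tilde T^*)\mid D_n\}-E\{\varphi(\tilde T^*)\mid D_n,\ i\notin S\}\big|\to0\quad\text{in probability}.$$

Condition C1 always holds with $s_n=\mathrm{sd}(T)$, if this is positive and finite. The differences in C2 are those of the jackknife-after-bootstrap (Efron, 1992).

**Theorem 1.** *Assume C1 and C2, and let $B\to\infty$ at any rate.*

*(a) For every $\epsilon>0$,*
$$\liminf_{n\to\infty}\mathrm{pr}\big(\widehat\theta_L-\epsilon s_n\le Err_m\le\widehat\theta_U+\epsilon s_n\big)\ge1-\alpha.$$

*(b) If also $\liminf_n E|\tilde T|>0$, then*
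$$\liminf_{n\to\infty}\mathrm{pr}\big(\widehat\theta_L\le Err_m\le\widehat\theta_U\big)\ge1-\alpha.$$

For example, (b) applies if $T$ has bounded kurtosis and C2 holds with $s_n=\mathrm{sd}(T)$. Because the theorem allows arbitrary sequences of distributions and learners, it covers local alternatives and boundary points. The proof does not use the form (1), so the theorem also holds for the expectation of any other statistic of $N$ observations.

The next result describes the length of the interval.

**Theorem 2.** *Suppose that $\sup_nE|\tilde T|^q<\infty$ for some $q>1/(1-\rho)$, and let $B\to\infty$.*

*(a) $\widehat\theta_U-\widehat\theta_L=O_p(s_n)$.*

*(b) Suppose also that $s_n=n^{-1/2}$ and*
$$T=Err_m+\frac1N\sum_{i=1}^N\tau_n(X_i)+o_p(n^{-1/2}),$$
*where $E\tau_n(X)=0$, $E\tau_n^2(X)\to\sigma^2\in(0,\infty)$, and $\tau_n^2(X)$ is uniformly integrable. Then the endpoints are*
$$Err_m+\frac1n\sum_{i=1}^n\tau_n(X_i)\pm\frac{c_\alpha\sigma}{\sqrt n}+o_p(n^{-1/2}),\qquad c_\alpha=E|\zeta+z|.$$

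For $\alpha=0.05$, $c_\alpha=1.979$, compared with $1.960$ for the Wald interval that uses all $n$ observations and the true variance. Thus subsampling causes no loss of effective sample size, and the protection against irregular behavior costs 1% in length.

The conditions can be verified without identifying any limit.

**Proposition 1.**

*(a) Suppose that $T$ is a deterministic function of the ordered sample. Let $T^{(i)}$ be its value when $X_i$ is replaced by an independent copy. If $\max_i\|T-T^{(i)}\|_{L_q}=O(s_n/\sqrt n)$ for some $q>2$, then C1 and C2 hold.*

*(b) If changing any one observation, with any auxiliary randomness held fixed, changes $T$ by at most a deterministic amount $o(s_n)$, then C2 holds.*

*(c) If $X$ takes finitely many values, each with probability at least $\pi_{\min}$, and $n\pi_{\min}/\log n\to\infty$, then C2 holds for every $T$ and every $s_n$.*

*(d) Suppose that $X_i$ is a function of a standard Gaussian vector $\xi_i$ of any finite dimension. If $E|T-T'|=o(s_n)$ for some $O(s_n)$-Lipschitz function $T'$ of $(\xi_1,\ldots,\xi_N)$, then C1 and C2 hold.*

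Part (a) involves only first-order stability. No condition on second differences, such as those of Austern and Zhou (2025), is needed.

*Remark 1.* Condition C2 cannot be omitted. The following example is of the kind used by Luo and Barber (2024). Let $X$ be Bernoulli with mean $1/n$, and let the loss be one if the training set contains a one and zero otherwise. Condition C1 holds with $s_n=1$, and $Err_m\to1-e^{-\kappa}>0$. With probability tending to $e^{-1}$, all observations are zero and the interval is $\{0\}$. The same sample arises with certainty when $X\equiv0$, in which case $Err_m=0$. Hence no short 95% interval can serve both distributions.

Condition C1 cannot be omitted either, for the reason given by Bahadur and Savage (1956). Add $cMs_n$ to $T$ on an event of probability $1/M$, where $M/B\to\infty$. This preserves C2 and, with probability tending to one, leaves the interval unchanged. It moves the target by $cs_n$, with $c$ arbitrary.

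*Remark 2.* In the regular case the endpoints lie $c_\alpha a_n$ resampling standard deviations from the center. Thus $B$ must be large compared with $1/\Phi(-c_\alpha a_n)$. At the 95% level this quantity is about 40 for $N=n/2$, and is in the tens of thousands for $N=0.8n$. The method is best suited to moderate subsample fractions.

## 3. Application 1

### 3.1. Theoretical Properties of Application 1 (Precision Medicine)

**Corollary 1.** *Suppose that $Z$ is categorical and that $X=(Z,G,Y)$ satisfies the condition in Proposition 1(c). For every learner, the following statements hold.*

*(a) For any bounded performance measure with $\mathrm{sd}(T)>0$, Theorem 1(a) holds with $s_n=\mathrm{sd}(T)$. Theorem 1(b) holds if the kurtosis of $T$ is bounded.*

*(b) For the measure (2), if $|E(V\mid Z)|\le C/\sqrt n$ almost surely, then Theorem 1(a) holds with $s_n=n^{-1/2}$.*

*Proof.* Condition C2 follows from Proposition 1(c). For (a), C1 holds because $E\tilde T^2=1$, and Hölder's inequality gives $E|\tilde T|\ge(E\tilde T^4)^{-1/2}$.

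For (b), condition on a training set. The corresponding summand of (1) has mean at most $C/\sqrt n$ in absolute value. Its variance is $O(1/n)$, uniformly in the rule. Jensen's inequality gives $E(T^2)=O(1/n)$, which implies C1. ∎

The number of strata may grow almost as fast as $n/\log n$. The learner may be a random forest, a neural network, or a pipeline that includes tuning and variable selection. Part (a) also covers the c-index and the average treatment effect among patients recommended for treatment, with any fixed convention for empty groups.

Part (b) includes the toy example. There $E|T-Err_m|\ge Err_m\,\mathrm{pr}(T=0)$, which is of order $n^{-1/2}$ whenever $K\pi_c<1$. Theorem 1(b) therefore gives nominal coverage for every such fixed $c$.

## 4. Application 2

### 4.1. Theoretical Properties of Application 2 (High-Dimensional Regression)

Let $\xi_i$ be standard Gaussian in $\mathbb R^{p+1}$. Suppose that $Z_i$ is $\Sigma^{1/2}$ times the first $p$ coordinates of $\xi_i$, where the eigenvalues of $\Sigma$ lie in $[C_0^{-1},C_0]$. Let $Y_i$ be a $C_0$-Lipschitz function of $\xi_i$ with $|EY_i|\le C_0$. The regression function need not be linear or sparse.

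**Corollary 2.** *Suppose that $\log p=o(n)$. There is a constant $A_0$, depending only on $C_0$ and $K$, such that if $\lambda\ge A_0\{\log(ep)/m\}^{1/2}$, then C1 and C2 hold with $s_n=n^{-1/2}$. Theorem 1(a) applies, and the interval has length $O_p(n^{-1/2})$.*

*Proof.* We show that $T$ is Lipschitz on a set of high probability. Related properties of penalized estimators are used by Bellec and Zhang (2023).

Let $k=\lfloor cm/\log(ep)\rfloor$ for a small constant $c>0$. Let $\Omega$ be the set of $(\xi_1,\ldots,\xi_N)$ on which the response vector has norm at most $C\sqrt N$, and every training and testing design satisfies
$$C^{-1}\sqrt N\|h\|\le\|\mathbf Zh\|\le C\sqrt N\|h\|$$
for all $h$ with at most $2k$ nonzero entries.

The singular values of a $\nu\times l$ standard Gaussian matrix, $l\le\nu$, lie within $\sqrt l+t$ of $\sqrt\nu$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). Take a union bound over at most $p^{2k}\le e^{2cm}$ supports, and use Gaussian concentration for the response. This gives $\mathrm{pr}(\Omega^c)\le Ce^{-c'N}$ for some $c'>0$.

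Work on $\Omega$, and let $r=\mathbf y-\mathbf Z\widehat\beta$ be a training residual. Comparison with $\beta=0$ gives $\|r\|\le\|\mathbf y\|$. If the support of $\widehat\beta$ contained a set $A$ of size $k$, the optimality conditions would give
$$k\lambda^2=\|\mathbf Z_A^\top r\|^2/m^2\le C.$$
This is impossible for large $A_0$. Hence $\widehat\beta$ has fewer than $k$ nonzero entries. Since $\|\mathbf Z\widehat\beta\|\le2\|\mathbf y\|$, we also have $\|\widehat\beta\|\le C$.

Take two points of $\Omega$ at Euclidean distance $\delta$. Mark quantities at the second point by primes, and put $h=\widehat\beta-\widehat\beta'$. Monotonicity of the subdifferential gives $\langle\mathbf Z^\top r-\mathbf Z'^\top r',h\rangle\ge0$. Rearranging,
$$\|\mathbf Zh\|^2\le\langle\mathbf y-\mathbf y'-(\mathbf Z-\mathbf Z')\widehat\beta',\mathbf Zh\rangle+\langle r',(\mathbf Z-\mathbf Z')h\rangle\le C\delta\sqrt N\|h\|.$$
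Thus $\|h\|\le C\delta/\sqrt N$. The testing residuals differ by at most $C\delta$ in norm, so their mean absolute values differ by at most $C\delta/\sqrt N$. Therefore $T$ is bounded and $C/\sqrt N$-Lipschitz on $\Omega$. Extend it to a function $T'$ on the whole space with the same two properties.

On all datasets, $\|\widehat\beta\|\le\|\mathbf y\|^2/(2m\lambda)$, so $\|T\|_{L_q}=O(\sqrt n)$ for every fixed $q$. By the Cauchy–Schwarz inequality, $\|T-T'\|_{L_q}$ is exponentially small. Proposition 1(d) gives C1 and C2. Gaussian concentration for $T'$ bounds every moment of $\tilde T$, so Theorem 2(a) also applies. ∎

*Remark 3.* Consider a random forest that averages arbitrary $[0,1]$-valued trees over all training subsets of size $l$ and over the randomization of the trees. Let the loss be bounded and Lipschitz in the prediction. Changing one training observation changes each prediction by at most $l/m$, so changing one observation changes $T$ by $O(l/n)$. If $l=o(\sqrt n)$, Proposition 1(b) shows that Theorem 1(a) holds with $s_n=\max\{\mathrm{sd}(T),n^{-1/2}\}$. This needs no assumption on the covariate distribution or the splitting rule.

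## 5. Discussion

We have shown that resampling gives valid inference on the average performance of a training procedure without estimating the sampling distribution of the cross-validation estimate. A Lindeberg condition and a moment condition replace the regularity of the learner. This provides an inferential method for irregular learners of the kind left open by Cai et al. (2023). It does not prove that their weighted bootstrap is valid for these learners. Sampling without replacement matters in our argument, because it gives each resampled estimate exactly the distribution of $T$.

Several limitations remain. The coverage statement is asymptotic, no rate is given, and no numerical study is reported. Removing the small margin in Theorem 1(a) requires the lower bound on $E|\tilde T|$ in part (b), which we have not verified for the lasso in general. The case $N/n\to1$ is excluded. Finally, the number of model fits is large when $N/n$ is close to one, and it would be useful to reduce it by importance sampling of the subsamples.

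## Supplementary Material

Throughout, $C$ denotes a constant that does not depend on $n$. We write $\rho_n=N/n$ and $a=\{\rho/(1-\rho)\}^{1/2}$. Replacing $a_n$ by $a$ in (3) changes $\Gamma_z$ by $o(1)$ uniformly on $[0,1]$. Put
$$\Gamma_z^-(u)=1-\Gamma_z(1-u)=E\,\Phi\{\Phi^{-1}(u)-a_n|\zeta+z|\}.$$

### S1. Influence of One Observation

Let $f$ be a symmetric $[0,1]$-valued function of $N$ observations. In applications, $f$ is $\varphi(\tilde T)$ averaged over orderings and auxiliary randomness, with $\varphi$ rescaled to take values in $[0,1]$. Let $\bar f$ be the average of $f$ over all $N$-subsets of $D_n$, and $\bar f_{-i}$ the average over subsets that omit $i$. Write $E_i$ for integration over $X_i$, and $\Delta_iu=u-E_iu$.

The Hoeffding decomposition gives symmetric, completely degenerate kernels $h_k$, with $v_k=Eh_k^2$ and $\sum_kv_k\le1$, such that
$$f=\sum_{k=0}^NV_{k,N},\qquad\bar f=\sum_{k=0}^N\lambda_kV_{k,n},\tag{4}$$
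where
$$V_{k,\nu}=\binom\nu k^{-1/2}\sum_{A\subset\{1,\ldots,\nu\},\,|A|=k}h_k(X_A),\qquad\lambda_k^2=\binom Nk\Big/\binom nk.$$
For each $\nu$, the $V_{k,\nu}$ are orthogonal, $EV_{k,\nu}^2=v_k$, and $\nu E(\Delta_1V_{k,\nu})^2=kv_k$. Also $\lambda_k^2\le\rho_n^k$, and $\lambda_k^2\to\rho^k$ for fixed $k$. In particular, $nE(\Delta_1\bar f)^2\le C$.

**Lemma 1.** *For every dataset,*
$$\sum_{i=1}^n(\bar f-\bar f_{-i})^2\le a_n^2/2.\tag{5}$$
*The following statements are equivalent:*

*(i) $\max_i|\bar f-\bar f_{-i}|\to0$ in probability;*

*(ii) $nE(\Delta_1\bar f)^4\to0$;*

*(iii) $nE\{(\Delta_1\bar f)^2I(|\Delta_1\bar f|>\epsilon)\}\to0$ for every $\epsilon>0$.*

*Proof.* Inequality (5) is a form of the bagging bound of Soloff, Barber and Willett (2024). Given the data,
$$\bar f-\bar f_{-i}=\mathrm{cov}\{f(X_S),I(i\in S)\}/(1-\rho_n).$$
The covariance matrix of the inclusion indicators has norm $\rho_n(1-\rho_n)n/(n-1)$, and $\mathrm{var}\{f(X_S)\}\le1/4$. The Cauchy–Schwarz inequality gives (5).

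Since $\Delta_i\bar f=\Delta_i(\bar f-\bar f_{-i})$, inequality (5) yields
$$nE(\Delta_1\bar f)^4\le8a_n^2\,E\max_i(\bar f-\bar f_{-i})^2.$$
Thus (i) implies (ii), and (ii) clearly implies (iii).

Statement (iii) gives $\max_i|\Delta_i\bar f|\to0$ in probability, by a union bound. The order-$k$ Hoeffding component of $E_i\bar f$ is $(1-k/n)$ times that of $\bar f_{-i}$. Therefore
$$E\sum_i(E_i\bar f-\bar f_{-i})^2\le n\sum_k(k/n)^2\{N/(n-1)\}^kv_k=O(1/n),$$
and (i) follows. ∎

### S2. An Inequality in Gaussian Space

Let $W$ be standard Gaussian in $\mathbb R^d$, and define
$$\mathcal Pg(x)=E\,g(\sqrt\rho\,x+\sqrt{1-\rho}\,W).$$
In this section $\Gamma_z$ and $\Gamma_z^-$ are defined with $a$ in place of $a_n$. We use two published results.

*Needle decomposition* (Klartag, 2017, Theorem 1.2, specialized to Gaussian measure; the method is developed in Lovász and Simonovits, 1993). Let $F$ be a bounded measurable function on $\mathbb R^d$, $d\ge2$. The law of $W$ is a mixture of probability measures, called needles, under almost all of which $F$ has mean $EF(W)$. Almost every needle is either a point mass or has a density $e^{-\Psi}$, with $\Psi''\ge1$, with respect to length on an interval of a line.

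*Contraction* (Caffarelli, 2000). The increasing map that transports $N(0,1)$ to such a one-dimensional density is 1-Lipschitz.

**Lemma 2.** *Let $g_1,\ldots,g_J:\mathbb R^d\to[0,1]$ be measurable, and let $c_1,\ldots,c_J\ge0$. For every $z>0$, with probability at least $2\Phi(z)-1$,*
$$\sum_jc_j\Gamma_z^-\{\mathcal Pg_j(W)\}\le\sum_jc_jEg_j(W)\le\sum_jc_j\Gamma_z\{\mathcal Pg_j(W)\}.\tag{6}$$

*Proof.* Adding unused coordinates, we may assume $d\ge2$. Put $p_j=\mathcal Pg_j$. Regard $g_j$ as a test between the laws of $\sqrt\rho\,x+\sqrt{1-\rho}\,W$ and $\sqrt\rho\,x'+\sqrt{1-\rho}\,W$. The Neyman–Pearson lemma gives
$$\Phi\{\Phi^{-1}(p_j(x))-a\|x-x'\|\}\le p_j(x')\le\Phi\{\Phi^{-1}(p_j(x))+a\|x-x'\|\}.\tag{7}$$
This Lipschitz property is due to Bakry and Ledoux (1996).

Apply the needle decomposition to the single function $F=\sum_jc_jp_j$, whose mean is $\mu=\sum_jc_jEg_j(W)$. By the contraction theorem, almost every needle is the law of $y(\zeta)$ for a 1-Lipschitz map $y:\mathbb R\to\mathbb R^d$ with $EF\{y(\zeta)\}=\mu$. For a point mass, $y$ is constant.

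Fix such a needle and a number $t$ with $|t|\le z$. The variable $|\zeta-t|$ is stochastically no larger than $|\zeta+z|$. Hence (7) gives
$$\mu=\sum_jc_jEp_j\{y(\zeta)\}\le\sum_jc_jE\,\Phi\big[\Phi^{-1}\{p_j(y(t))\}+a|\zeta-t|\big]\le\sum_jc_j\Gamma_z\{p_j(y(t))\}.$$
The lower bound in (7) gives $\mu\ge\sum_jc_j\Gamma_z^-\{p_j(y(t))\}$ in the same way.

Thus (6) holds at $y(t)$ whenever $|t|\le z$. Its probability under the needle is at least $2\Phi(z)-1$. Integrating over the needles completes the proof. ∎

The probability in Lemma 2 does not depend on $J$. This will allow us to integrate over all thresholds of the resampling distribution without a multiplicity correction.

### S3. Passage to Gaussian Space

We follow the replacement method of Rotar (1979) and its use by Mossel, O'Donnell and Oleszkiewicz (2010). The connection between symmetric statistics and Gaussian polynomials is that of Dynkin and Mandelbaum (1983). We need two norm inequalities.

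*Projection* (Bourgain, 1980; O'Donnell, 2014, Chapter 10). On a finite product probability space, the projection onto Hoeffding components of order $k$ has $L_4$ operator norm at most a constant depending only on $k$.

*Hypercontractivity* (O'Donnell, 2014, Chapters 9 and 11). A polynomial $Q$ of degree at most $l$ in Gaussian variables satisfies $\|Q\|_{L_3}\le2^{l/2}\|Q\|_{L_2}$.

**Lemma 3.** *Fix $J$. Let $f=(f_1,\ldots,f_J)$ have coordinates satisfying Lemma 1(i). There are dimensions $d_n$, measurable maps $g_n:\mathbb R^{d_n}\to[0,1]^J$, and couplings of $\bar f$ with a standard Gaussian vector $W$, such that $E\|\bar f-\mathcal Pg_n(W)\|\to0$.*

*Proof.* We use (4) coordinatewise, and write $d_1$ for the Wasserstein distance of order one.

*Step 1: a finite sample space.* For each $n$, choose a finite partition of the sample space such that the conditional expectation of $f$, given the cells of its $N$ arguments, is within $1/n$ of $f$ in $L_4$. This is possible because rectangles generate the product sigma-field. The replacement preserves symmetry, the range and Lemma 1(ii). It changes $\bar f$ by at most $1/n$ in $L_4$. We may therefore assume that the sample space is finite.

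Let $e(x)\in\mathbb R^{d_n}$ list an orthonormal basis of the mean-zero functions, and put $e_i=e(X_i)$. Then $Ee_i=0$ and $Ee_ie_i^\top$ is the identity. Each coordinate of $h_k$ has the form $\langle A_k,e_1\otimes\cdots\otimes e_k\rangle$ for a symmetric tensor $A_k$. Thus $V_{k,\nu}$ is a multilinear polynomial in $e_1,\ldots,e_\nu$.

*Step 2: small third moments.* Fix $k\ge1$. The order-$k$ component of $\Delta_1\bar f$ is $\lambda_k\Delta_1V_{k,n}$. Lemma 1(ii) and the projection inequality give
$$nE\|\Delta_1V_{k,n}\|^4\to0.$$
The same holds for $V_{k,N}$, by Jensen's inequality and the identity
$$E(\Delta_1V_{k,n}\mid X_1,\ldots,X_N)=\lambda_k\Delta_1V_{k,N}.$$
Since $\nu E\|\Delta_1V_{k,\nu}\|^2\le kJ$, the Cauchy–Schwarz inequality yields
$$\nu E\|\Delta_1V_{k,\nu}\|^3\to0,\qquad\nu\in\{N,n\}.\tag{8}$$

*Step 3: replacement.* Fix $l$ and constants $b_0,\ldots,b_l$, and put $Q=\sum_{k\le l}b_kV_{k,\nu}$. Replace $e_1,e_2,\ldots$ in turn by independent standard Gaussian vectors $W_1,W_2,\ldots$. At step $i$, write
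$$Q(W_1,\ldots,W_{i-1},y,e_{i+1},\ldots,e_\nu)=R_i+S_iy.$$
Let $\Lambda:\mathbb R^J\to\mathbb R$ have bounded derivatives of orders one to three. Because the first two moments of $e_i$ and $W_i$ agree, Taylor's formula bounds the change in $E\Lambda(Q)$ at step $i$ by
$$C(E\|S_ie_i\|^3+E\|S_iW_i\|^3).$$

Given $e_i,\ldots,e_\nu$, each coordinate of $S_ie_i$ is a Gaussian polynomial of degree at most $l$. By multilinearity, its conditional second moment equals that of the corresponding coordinate of $\Delta_iQ(e_1,\ldots,e_\nu)$. Hypercontractivity and Jensen's inequality give
$$E\|S_ie_i\|^3\le CE\|\Delta_iQ\|^3.$$
Conditioning on $e_{i+1},\ldots,e_\nu$ gives the same bound for $S_iW_i$. The constants do not depend on $d_n$.

By (8), the total change tends to zero. Every 1-Lipschitz function can be approximated uniformly, to any fixed accuracy, by functions $\Lambda$ with common derivative bounds. Hence
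$$d_1\{Q(e_1,\ldots,e_\nu),Q(W_1,\ldots,W_\nu)\}\to0.$$

*Step 4: a common Gaussian space.* Let $He_k$ be the Hermite polynomial of degree $k$. Define the Hermite tensor $H_k$ by $\langle u^{\otimes k},H_k(x)\rangle=He_k(\langle u,x\rangle)$ for unit vectors $u$. Coordinatewise, put
$$I_k(x)=(k!)^{-1/2}\langle A_k,H_k(x)\rangle.$$
Then $E\|I_k(W)\|^2=E\|V_{k,\nu}\|^2$ and $\mathcal PI_k=\rho^{k/2}I_k$.

Let $\bar W=\nu^{-1/2}\sum_{i\le\nu}W_i$. For distinct indices and a unit vector $u$,
$$E\Big(\prod_{j=1}^k\langle u,W_{i_j}\rangle\Bigm|\bar W\Big)=\nu^{-k/2}He_k(\langle u,\bar W\rangle).$$
Such tensors $u^{\otimes k}$ span the symmetric tensors, so
$$E\{V_{k,\nu}(W_1,\ldots,W_\nu)\mid\bar W\}=\Big\{k!\binom\nu k\nu^{-k}\Big\}^{1/2}I_k(\bar W).$$
The multiplier tends to one, and the two second moments agree. Therefore $V_{k,\nu}(W_1,\ldots,W_\nu)-I_k(\bar W)\to0$ in $L_2$. With Step 3, this proves
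$$d_1\Big\{\sum_{k\le l}b_kV_{k,\nu},\ \sum_{k\le l}b_kI_k(W)\Big\}\to0,\qquad\nu\in\{N,n\}.\tag{9}$$

*Step 5: the range.* Fix $\eta\in(0,1)$ and $l$. The function $\sum_k\eta^kV_{k,N}$ is the conditional expectation of $f$ after each argument is independently redrawn with probability $1-\eta$. It therefore takes values in $[0,1]^J$. Its terms of order above $l$ have total $L_2$ norm at most $\eta^l\sqrt J$.

Let $g^0=\sum_{k\le l}\eta^kI_k$, and let $g$ be its coordinatewise truncation to $[0,1]$. By (9) with $\nu=N$,
$$E\|g(W)-g^0(W)\|\le\eta^l\sqrt J+o(1).$$
The operator $\mathcal P$ contracts $L_1$, and $\mathcal Pg^0=\sum_{k\le l}(\eta\sqrt\rho)^kI_k$. Apply (9) with $\nu=n$ and compare the coefficients with those in (4). This gives
$$\limsup_n d_1\{\bar f,\mathcal Pg(W)\}\le\sqrt J\Big\{\eta^l+\rho^{l/2}+\sup_k\rho^{k/2}(1-\eta^k)\Big\}.$$
Let $l\to\infty$ and then $\eta\uparrow1$. A diagonal choice of $(l,\eta)$ proves the lemma. ∎

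### S4. Proof of Theorem 1

Fix Lipschitz functions $\varphi_1,\ldots,\varphi_J$ with values in $[0,1]$, and put
$$\widehat f_j=B^{-1}\sum_b\varphi_j(\tilde T_b^*).$$
Then $E(\widehat f_j-\bar f_j)^2\le1/(4B)$. By C2, Lemma 3 applies, and its coupling also shows that $E\varphi_j(\tilde T)-Eg_{n,j}(W)\to0$. Combine this with Lemma 2 and the uniform continuity of $\Gamma_z$. For fixed $c_j\ge0$, $z>0$ and $\epsilon'>0$, we obtain
$$\sum_jc_j\Gamma_z^-(\widehat f_j)-\epsilon'\le\sum_jc_jE\varphi_j(\tilde T)\le\sum_jc_j\Gamma_z(\widehat f_j)+\epsilon'\tag{10}$$
with probability at least $2\Phi(z)-1-o(1)$.

For a distribution function $H$, define
$$\theta_U(H)=E\,H^{-1}\{\Phi(\zeta'+a_n|\zeta+z|)\},\qquad\theta_L(H)=E\,H^{-1}\{\Phi(\zeta'-a_n|\zeta+z|)\},\tag{11}$$
where $\zeta'$ is an independent standard normal variable. The two variables being averaged exceed $t$ with probabilities $\Gamma_z\{1-H(t)\}$ and $\Gamma_z^-\{1-H(t)\}$, respectively. If $\widehat H$ is the empirical distribution of the $\tilde T_b^*$, the endpoints in Algorithm 1 are
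$$Err_m+s_n\theta_L(\widehat H)\quad\text{and}\quad Err_m+s_n\theta_U(\widehat H).$$

*Part (a).* Fix $M$ and $J$. Put $\delta=2M/J$, $t_j=-M+j\delta$, and
$$\varphi_j(t)=\min\{1,(t-t_{j-1})_+/\delta\}.$$
Then $-M+\delta\sum_j\varphi_j(t)$ is the truncation of $t$ to $[-M,M]$. Define
$$R_M=\sup_nE(|\tilde T|-M)_+,\qquad\widehat R=B^{-1}\sum_b(|\tilde T_b^*|-M)_+.$$
By C1, $R_M\to0$ as $M\to\infty$. Each $\tilde T_b^*$ has the law of $\tilde T$, so $E\widehat R\le R_M$. Since $E\tilde T=0$,
$$\Big|-M+\delta\sum_jE\varphi_j(\tilde T)\Big|\le R_M.\tag{12}$$

We next compare $\theta_U(\widehat H)$ with its truncated version. Truncating at the upper end can only decrease it. The function $u\mapsto\{-M-\widehat H^{-1}(u)\}_+$ is nonincreasing, and $\Phi(\zeta'+a_n|\zeta+z|)$ is at least the uniform variable $\Phi(\zeta')$. Hence truncating at the lower end increases it by at most $\widehat R$. It follows that
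$$\theta_U(\widehat H)\ge-M+\int_{-M}^M\Gamma_z\{1-\widehat H(t)\}\,dt-\widehat R\ge-M+\delta\sum_{j=1}^J\Gamma_z(\widehat f_j)-\delta-\widehat R.$$
The last step uses $1-\widehat H(t)\ge\widehat f_{j+1}$ for $t\le t_j$. Similarly, $1-\widehat H(t)\le\widehat f_{j-1}$ for $t\ge t_{j-1}$, and so
$$\theta_L(\widehat H)\le-M+\delta\sum_{j=1}^J\Gamma_z^-(\widehat f_j)+\delta+\widehat R.$$

Choose $M$ with $R_M\le\epsilon/4$, and then $J$ with $\delta\le\epsilon/4$. Apply (10) with $c_j=\delta$ and $\epsilon'=\epsilon/4$. By (12) and Markov's inequality for $\widehat R$,
$$\liminf_n\mathrm{pr}\{\theta_L(\widehat H)\le\epsilon,\ \theta_U(\widehat H)\ge-\epsilon\}\ge2\Phi(z)-1-4R_M/\epsilon.$$
Letting $M\to\infty$ proves (a).

*Part (b).* The positive and negative parts of $\tilde T$ have equal means, which are bounded away from zero. By uniform integrability, there is $\eta>0$ such that, for all large $n$,
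$$\mathrm{pr}(\tilde T\ge2\eta)\ge2\eta,\qquad\mathrm{pr}(\tilde T\le-2\eta)\ge2\eta.$$

Fix $\gamma\in(0,1)$ and choose $z''$ with $2\Phi(z'')-1=1-\gamma$. Apply (10) at $z''$ to the single function $\varphi(t)=\min\{1,(t-\eta)_+/\eta\}$, with coefficient one and $\epsilon'=\eta$. With probability at least $1-\gamma-o(1)$, we have $\Gamma_{z''}(\widehat f)\ge\eta$. This implies $1-\widehat H(\eta)\ge u_0$ for a constant $u_0\in(0,1/2)$.

The same argument applies to the negative tail. Thus, with probability at least $1-2\gamma-o(1)$,
$$u_0\le\widehat H(t)\le1-u_0\qquad\text{for all }|t|\le\eta.\tag{13}$$

Now take $0<z'<z$. The difference $\Gamma_z-\Gamma_{z'}$ is nonnegative and is bounded away from zero on $[u_0,1-u_0]$, uniformly for large $n$. On increasing $z'$ to $z$, the standardized upper and lower endpoints move outward by
$$\int(\Gamma_z-\Gamma_{z'})\{1-\widehat H(t)\}\,dt\quad\text{and}\quad\int(\Gamma_z-\Gamma_{z'})\{\widehat H(t)\}\,dt,$$
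respectively. On the event (13), both exceed a constant $\epsilon_0>0$.

Part (a), applied at $z'$ with margin $\epsilon_0$, shows that the interval at $z$ has limiting coverage at least $2\Phi(z')-1-2\gamma$. Let $\gamma\downarrow0$ and $z'\uparrow z$. ∎

### S5. Proof of Theorem 2

Choose $\gamma\in(1/q,1-\rho)$. Bounding the expectation in (3) by the sum of those for the two signs of $\zeta+z$ gives, for large $n$,
$$\Gamma_z(u)\le2\Phi\{\sqrt{1-\rho_n}\,\Phi^{-1}(u)+\sqrt{\rho_n}\,z\}\le Cu^\gamma.$$
Also $\Gamma_z^-(u)\le u$. If $H$ has $q$th absolute moment $M_q$, both tails of each variable in (11) are therefore bounded at $t>0$ by
$$C\min(1,M_qt^{-q})^\gamma.$$
This bound is integrable because $q\gamma>1$. Consequently
$$|\theta_U(H)|+|\theta_L(H)|\le CM_q^{1/q}.$$
The $q$th absolute moment of $\widehat H$ is $O_p(1)$, which proves (a).

The same bound and dominated convergence show that the functionals in (11) are continuous under weak convergence with bounded $q$th moments, jointly with $a_n\to a$.

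For (b), put $\bar\tau=n^{-1}\sum_i\tau_n(X_i)$. Uniform integrability implies that the sample variance of the $\tau_n(X_i)$ converges to $\sigma^2$ and that their empirical Lindeberg condition holds, both in probability. By the central limit theorem for sampling without replacement (Hájek, 1960), the conditional law of
$$\sqrt n\Big\{N^{-1}\sum_{i\in S}\tau_n(X_i)-\bar\tau\Big\}$$
converges weakly in probability to $N(0,\sigma^2/a^2)$.

The remainder in the expansion of $T$ is conditionally negligible by Markov's inequality. Since $B\to\infty$, the empirical law of $\tilde T_b^*-\sqrt n\,\bar\tau$ has the same limit, and its $q$th absolute moment is $O_p(1)$. At this limit the functionals in (11) equal $\pm\sigma E|\zeta+z|$. Translation equivariance proves (b). ∎

### S6. Proof of Proposition 1

*(a)* The Efron–Stein inequality gives $\mathrm{var}(\tilde T)=O(1)$, and hence C1. For the symmetrization $f$ of $\varphi(\tilde T)$, Minkowski's and Jensen's inequalities give $\|\Delta_1\bar f\|_{L_q}=O(n^{-1/2})$. Therefore $nE|\Delta_1\bar f|^q\to0$, which implies Lemma 1(iii).

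*(b)* Draw an ordered subsample omitting $i$, and replace a uniformly chosen entry by $i$. The result is a uniform ordered subsample containing $i$. Under this coupling the two values of $\varphi(\tilde T^*)$ differ by $o(1)$, uniformly in $i$. This implies C2.

*(c)* There are at most $1/\pi_{\min}$ categories. By the binomial Chernoff bound and a union bound, with probability tending to one every category occurs at least $n\pi_{\min}/2$ times. By symmetry, $\bar f-\bar f_{-i}$ is the same for all $i$ in a category. Inequality (5) then gives
$$\max_i(\bar f-\bar f_{-i})^2\le a_n^2/(n\pi_{\min})\to0.$$

*(d)* We have $\tilde T=(T'-ET')/s_n+o(1)$ in $L_1$. The first term has bounded variance by the Gaussian Poincaré inequality, so C1 holds.

Replacing $T$ by $T'$ changes $\varphi(\tilde T)$ by $o(1)$ in $L_1$. Conditioning on $i\notin S$ increases the conditional mean of this absolute change by a factor at most $1/(1-\rho_n)$, simultaneously for all $i$. It is therefore enough to verify C2 for $T'$, regarding the $\xi_i$ as the observations. The corresponding function $f$ is $C$-Lipschitz.

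Write $\mathcal E(u)=E\|\nabla u\|^2$. Hoeffding terms indexed by different subsets are orthogonal for this quadratic form, so $\sum_k\mathcal E(h_k)=\mathcal E(f)\le C$. For $u=\Delta_1\bar f$, equation (4) gives
$$\mathcal E(u)=\sum_k\frac kn\lambda_k^2\,\mathcal E(h_k)\le\frac Cn,\qquad Eu^2\le\frac Cn.$$
The Gaussian logarithmic Sobolev inequality (Gross, 1975) states that
$$E\{u^2\log(u^2/Eu^2)\}\le2\mathcal E(u).$$
Since $x\log x\ge-1/e$, it follows that $E\{u^2\log_+(u^2/Eu^2)\}\le C/n$. For fixed $\epsilon>0$ and large $n$,
$$nE\{u^2I(|u|>\epsilon)\}\le\frac{C}{\log(n\epsilon^2/C)}\to0.$$
Lemma 1 now gives C2. ∎
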